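\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}

\newcommand{\Lb}{\Lambda}
\newcommand{\vp}{\varepsilon}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbf E\,}
\newcommand{\sm}{\smallsetminus}
\newcommand{\case}[1]{\smallskip\noindent\underline{#1}.\ }
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Quotients by Minkowskian sublattices]
{On quotients by Minkowskian sublattices:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Martinet and Sch\"urmann determined the groups $\Lb/\Lb'$,
where $\Lb$ is a lattice of dimension at most~$9$ and $\Lb'$ is a
Minkowskian sublattice, by a computer search through the possible codes.
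We give a proof of their theorem that can be checked by hand, including
its assertions on universal lattices. The main tool is an inequality
obtained by lifting a random code word to a random lattice vector.
\end{abstract}

\maketitle

\section{Introduction}

Consider a lattice $\Lb$ in a Euclidean space of dimension~$n$, and
write $N(x)=x\cdot x$ for the {\em norm}. Choose independent vectors
$e_1,\dots,e_n\in\Lb$ whose norms are the successive minima
$\mu_1\le\dots\le\mu_n$. They generate a {\em Minkowskian sublattice}
$\Lb'$. We say that the Abelian group $A=\Lb/\Lb'$ {\em occurs in
dimension~$n$}. Taking coordinates on the $e_i$ embeds $A$ in
$(\R/\Z)^n$ as a {\em code}. A group that occurs in one dimension occurs
in all larger ones, by orthogonal sums.

The codes were classified by Watson \cite{W} for $n\le6$, by Ryshkov
\cite{Ry} for $n=7$, and by Zahareva \cite{Z} and Martinet \cite{M1} for
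$n=8$. Keller, Martinet and Sch\"urmann \cite{KMS} settled the case
$n=9$ and obtained the following theorem. A symbol such as $4\cdot2^2$
stands for $\Z/4\Z\times(\Z/2\Z)^2$.

\begin{theorem}\label{main}
The groups that occur in a dimension $n\le9$ are the following, each
listed with the least dimension in which it occurs:

\noindent\underline{$n=1$}: $1$;\newline
\underline{$n=4$}: $2$;\newline
\underline{$n=6$}: $3,\ 2^2$;\newline
\underline{$n=7$}: $4,\ 2^3$;\newline
\underline{$n=8$}: $5,\ 6,\ 4\cdot2,\ 3^2,\ 2^4$;\newline
\underline{$n=9$}: $7,\ 8,\ 9,\ 10,\ 12,\ 6\cdot2,\ 4^2,\ 4\cdot2^2$.

\noindent
The lattices $\D_4$, $\E_7$, $\E_8$ are universal: each realizes all the
groups that occur in its dimension. There is no universal lattice of
dimension $6$ or~$9$. The laminated lattice $\Lb_9$ realizes exactly the
listed groups other than~$4^2$.
\end{theorem}

The difficult part is non-existence in dimension~$9$. In \cite{KMS},
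candidate codes of order up to~$30$ are generated by machine, and each is
tested by a sequence of linear programs and shortest vector computations.
Later work such as \cite{MS,M2} relies on that classification, and we
know of no other proof. The perfect lattices of dimension~$9$, on which
every code is realized, have since been enumerated \cite{DW}, but there
are more than two billion of them.

Our proof treats all the codes on a given group together. The
coordinates of a code are characters of~$A$. We lift them to real random
variables that are nearly orthogonal. The mean norm of the resulting
lattice vector is then nearly independent of the unknown products
$e_i\cdot e_j$, and for the groups to be excluded it is less than~$1$.
A case distinction on the group remains. Most cases come down to adding
nine numbers read from Table~\ref{tab}; only the order~$11$ needs a longer
argument. We do not recover the finer classification of the codes given
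in \cite{KMS}.

Apart from standard facts on root systems, the only result we quote
without proof is a classical sphere packing bound. Lemmas~\ref{deform}
and~\ref{watson} are due to Martinet and Watson (see also
\cite[Section~2]{M2}), and we include their short proofs. Averaging over
permutations of equal coordinates is used in \cite[Section~8]{M1}, and
our method can be seen as an extension of the identities of Watson and
Zahareva. The lifts are instances of randomized rounding \cite{RT} with
a prescribed sum \cite{S}. Averaging over all words is the idea of
Plotkin's bound in coding theory.

\smallskip
Section~\ref{secbounds} collects the classical facts, and
Section~\ref{seclift} proves the main inequality.
In Section~\ref{secsmall} we show that no listed group occurs too early.
Sections~\ref{secrestrict} to~\ref{secnoncyclic} exclude the groups that
are not listed. Section~\ref{secuniv} contains the constructions and
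the results on universal lattices.

\section{Bounds and exchanges}\label{secbounds}

\begin{lemma}\label{deform}
There is a Euclidean structure for which all the $e_i$ are minimal
vectors of~$\Lb$. If $\mu_k<\mu_{k+1}=\mu_n$, it can be chosen so that
every minimal vector lies in the span of $e_1,\dots,e_k$ or in that of
$e_{k+1},\dots,e_n$.
\end{lemma}

\begin{proof}
Let $p_k$ be the coordinate projection onto the span $V_k$ of
$e_1,\dots,e_k$. Lattice vectors outside $V_k$ have norm at least
$\mu_{k+1}$. For $k=1,\dots,n-1$ in turn, replace $N$ by
$N+(\mu_{k+1}/\mu_k-1)\,N\circ p_k$. This step rescales $V_k$, preserves
$N(e_j)$ for $j>k$, and decreases no norm. By induction, after it
$e_1,\dots,e_{k+1}$ are minimal, of norm $\mu_{k+1}$. The last
non-trivial step gives norm greater than $\mu_n$ to every lattice vector
$x\notin V_k$ with $p_k(x)\ne0$.
\end{proof}

We therefore assume that the $e_i$ form a {\em frame}, that is, a set of
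$n$ independent minimal vectors, and that $N(e_i)=1$. Then
$2|e_i\cdot e_j|\le1$ for $i\ne j$. Put $g=|A|$. Hadamard's inequality
gives $g\le2^n\delta$, where $\delta$ is the center density of~$\Lb$.
For $n=9$, Rogers' bound is $\delta<0.0601$
(\cite{Ro}; see \cite[Chapter~1, Table~1.2]{CS}). Hence
\begin{equation}\label{thirty}
g\le30\qquad\text{for } n\le9.
\end{equation}

Let $\chi_i:A\to\R/\Z$ be the $i$-th coordinate. By a {\em character} we
always mean one of the $\chi_i$, and we count characters with
repetition. The {\em multiplicity} of $\chi$ is the number of $i$ with
$\chi_i=\pm\chi$; if it is $1$, we call $\chi$ {\em simple}. The
{\em weight} of a word $x\in A$ is the number of $i$ with
$\chi_i(x)\ne0$. Passing to a sublattice and a section gives a rule that
we use constantly:
\begin{equation}\tag{K}
\text{if $m$ characters vanish on $H\subset A$, then $H$ occurs in
dimension $n-m$.}
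\end{equation}
For a vector $z=\sum z_ie_i$ put $|z|=\sum|z_i|$. Let $\|t\|$ be the
distance from $t$ to $\Z$, and put $\|x\|=\sum\|\chi_i(x)\|$ for
$x\in A$. We change the signs of the $e_i$ freely.

\begin{lemma}\label{watson}
Let $x\in\Lb\sm\Lb'$.
\begin{enumerate}
\item For every vector $z$ we have $2\,x\cdot z\le|z|\,N(x)$. Equality
implies $2\,x\cdot e_i=\sgn(z_i)N(x)$ whenever $z_i\ne0$. In particular
$|x|\ge2$.
\item Suppose that $|x|=2$, that $x_i>0$ for $i\in S$, and that
$s=\sum_{i\in S}x_i<1$. Exchanging $e_i$ for $e_i-x$ $(i\in S)$ gives a
frame of index $(1-s)g$, on which $x$ has coordinates $x_i/(1-s)$.
\item Words of order $2$ and $3$ have weight at least $4$ and $6$
respectively. The $e_i$ in the support of a word of order $2$ and weight
$4$ are pairwise orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
From $N(x\pm e_i)\ge1$ we get $2|x\cdot e_i|\le N(x)$, whence (1).
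In (2), the equality case with $z=x$ gives $N(e_i-x)=1$, and the change
of basis has determinant $1-s$. The bounds in (3) follow from $|x|\ge2$.
Finally, the vectors $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ have mean
norm~$1$. If they lie in $\Lb$, they all have norm~$1$, which forces
orthogonality.
\end{proof}

Since $2\|t\|+\|2t\|=\min(4\|t\|,1)$, every $x\in A$ with $2x\ne0$
satisfies
\begin{equation}\label{double}
6\le2\|x\|+\|2x\|=\sum_i\min(4\|\chi_i(x)\|,1).
\end{equation}
Thus the multiplicity $m$ of a character of order $d>4$ satisfies
\begin{equation}\label{mult}
m(1-4/d)\le n-6.
\end{equation}

\section{Random lifts of a code}\label{seclift}

\subsection{The main inequality}
Let $t\in\R$, $|q|\le1$ and $m\ge2$. Choose a random subset of
$\{1,\dots,m\}$ as follows: its size is $\lfloor m|q|\rfloor$ or
$\lceil m|q|\rceil$, with mean $m|q|$, and it is uniform given its size.
Put $X_i=t-\sgn q$ on this subset and $X_i=t$ elsewhere. Then, for
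$i\ne j$,
\begin{gather*}
\Ex X_i=t-q,\qquad \Ex X_i^2=t^2-2tq+|q|,\\
\Ex X_iX_j=t^2-2tq+\pi_m(q),
\end{gather*}
where $\pi_m(q)$ is the probability that both $i$ and $j$ are chosen.
Writing $y^+=\max(y,0)$, we have
\[
\pi_m(q)=\tfrac2{m-1}\bigl(|q|-\tfrac1m\bigr)^+
\qquad\text{for } |q|\le\tfrac2m .
\]

Choose signs so that $\chi_i=\pm\chi_j$ implies $\chi_i=\chi_j$. Give each
$x\in A$ a {\em mass} $w(x)\ge0$, with $w(0)=0$. Put $W=\sum w(x)$ and
$(f,f')=\sum w(x)f(x)f'(x)$. For each character $\chi$, of multiplicity
$m_\chi$, let $t(x)\in(-\frac12,\frac12]$ represent $\chi(x)$. Choose an
integer $m\ge\max(m_\chi,2)$ and a function $f_\chi=t-q$ on $A$ with
$|q|\le1$, and put
\[
c_\chi=\sum_{x\in A}w\,(t^2-2tq+|q|),\qquad
b_\chi=\sum_{x\in A}w\,(t^2-2tq+\pi_m(q)).
\]

\begin{prop}\label{ineq}
With $\chi$ running over the distinct characters,
\begin{equation}\label{key}
W\le\sum_\chi\Bigl(m_\chi c_\chi+\binom{m_\chi}2b_\chi^+\Bigr)
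+\sum_{i<j,\ \chi_i\ne\chi_j}|(f_{\chi_i},f_{\chi_j})| .
\end{equation}
The term $b_\chi^+$ may be omitted if $f_\chi=0$. So may the contribution
of any pair $i<j$ with $e_i\cdot e_j=0$.
\end{prop}

\begin{proof}
Given $x\ne0$, lift the coordinates carrying $\chi$ to $m_\chi$ of the
variables above, independently for distinct characters. The vector
$\sum X_ie_i$ lies in the class $x$, so its norm is at least~$1$. Put
$S_{ij}=\sum_xw(x)\,\Ex X_iX_j$. Then
\[
W\le\sum_{i,j}S_{ij}\,e_i\cdot e_j\le\sum_iS_{ii}+\sum_{i<j}|S_{ij}| .
\]
Here $S_{ii}=c_{\chi_i}$. For $i\ne j$, $S_{ij}$ equals $b_{\chi_i}$ if
$\chi_i=\chi_j$ and $(f_{\chi_i},f_{\chi_j})$ otherwise. Making the
coordinates that carry $\chi$ independent, with the same individual laws,
replaces $b_\chi$ by $(f_\chi,f_\chi)\ge0$ and changes nothing else.
If $b_\chi<0$, a mixture of the two laws replaces it by~$0$.
\end{proof}

\subsection{Profiles}
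A {\em profile} of order $d$ is an odd function $F:\Z/d\Z\to\R$ whose
sum over every coset of every non-zero subgroup vanishes. For a
character $\chi$ of order $d$ we take $f_\chi(x)=F(a)/d$, where
$\chi(x)=a/d$. If $\ker\chi'\not\subset\ker\chi$, then summing over the
cosets of $\ker\chi'$ gives $\sum_xf_\chi(x)f_{\chi'}(x)=0$. So only
characters with the same kernel interact. With $Q=a-F(a)$, put
\begin{gather*}
C=\sideset{}{'}\sum\bigl(a^2-2aQ+d|Q|\bigr),\qquad
B=\sideset{}{'}\sum\bigl(a^2-2aQ+d(|Q|-\tfrac d3)^+\bigr),\\
R_h=\sideset{}{'}\sum F(a)F(ha),\qquad R=\max_h|R_h|,\qquad
\kappa_d=2(C+4R)/d^3 .
\end{gather*}
The sums run over $1\le a\le d/2$, the term $a=d/2$ being halved. The
maximum is over the units $h\ne\pm1$ modulo~$d$, and $R=0$ if there are
none.

The sine $s_d(a)=\frac d{3\sqrt3}\sin\frac{2\pi a}d$ is a profile with
$R=0$, and its $\kappa_d$ tends to $\frac19$. In dimension~$9$ we need
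slightly less than~$\frac19$. Table~\ref{tab} lists the profiles we use;
most are perturbations of the sine.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|c|c|c|c|}
\hline
$d$ & $F(a)$ for $1\le a<d/2$ & $C$ & $B\le$ & $R$ & $\kappa_d\le$\\
\hline\hline
2 & & $1/2$ & $0$ & 0 & $1/8$\\
3 & $1/2$ & $3/2$ & $0$ & 0 & $1/9$\\
$3'$ & $1$ & $1$ & $1$ & 0 & $2/27$\\
4 & $1$ & $3$ & $1/3$ & 0 & $3/32$\\
5 & $1,3/4$ & $25/4$ & $0$ & 0 & $1/10$\\
6 & $1,1$ & $23/2$ & $-1/2$ & 0 & $23/216$\\
7 & $1,2,2/3$ & $49/3$ & $0$ & 0 & $2/21$\\
8 & $1,\sqrt2,1$ & $34-4\sqrt2$ & $-3$ & 0 & $0.1108$\\
9 & $1,2,\sqrt3,1$ & $42-3\sqrt3$ & $-1.6$ & 0 & $0.1010$\\
10 & $1,2,2,1$ & $52.5$ & $-4$ & 0 & $0.1050$\\
12 & $s_{12}$ & $95$ & $-9$ & 0 & $95/864$\\
13 & $1,2,3,3,\frac74,\frac32$ & $110.25$ & $-1$ & $0.5$ & $0.1022$\\
14 & $1,2,\frac52,\frac52,2,1$ & $150.5$ & $-17$ & $1$ & $0.1127$\\
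16 & $1,\sqrt5,3,\sqrt{10},3,\sqrt5,1$ & $222.47\ldots$ & $-14$ & 0
 & $0.1087$\\
17 & $1,2,3,4,\frac72,\frac72,2,1$ & $249$ & $-1/3$ & $1.75$ & $0.1043$\\
18 & $s_{18}$ & $322.5$ & $-25$ & 0 & $0.1106$\\
19 & $1,2,3,4,\frac92,4,\frac52,\frac52,1$ & $350.5$ & $-7$ & $2.5$
 & $0.1052$\\
20 & $1,2,3,4,4,4,3,2,1$ & $425$ & $-35$ & $4$ & $0.1103$\\
21 & $1,2,3,4,4,\frac92,\frac72,\frac72,2,1$ & $486.5$ & $-28$ & $4$
 & $0.1086$\\
23 & $1,2,3,4,5,5,4,4,\frac72,\frac52,0$ & $633$ & $-26$ & $2.5$
 & $0.1057$\\
24 & $s_{24}$ & $766$ & $-65$ & 0 & $383/3456$\\
25 & $1,2,3,4,5,\frac{11}2,5,\frac{11}2,4,3,\frac32,\frac32$ & $810$
 & $-31$ & $2.5$ & $0.1050$\\
27 & $1,2,3,4,5,5,5,5,\frac92,4,3,2,1$ & $1057.5$ & $-90$ & $7.25$
 & $0.1104$\\
29 & $1,2,3,4,5,6,6,6,6,6,4,4,1,1$ & $1263$ & $-22$ & $5$ & $0.1053$\\
\hline
\end{tabular}
\medskip
\caption{Profiles. Row $3'$ is used only where stated.}\label{tab}
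\end{table}

To check the column $R$, one $h$ from each set $\{\pm h^{\pm1}\}$
suffices. In the rows with $R\ne0$ the values are as follows.
\[
\begin{array}{c|l|l}
d&h&4R_h\\\hline
13&2,3,5&2,\ \frac12,\ 0\\
14&3&-4\\
17&2,3,4,5&-7,\ -2,\ 0,\ 2\\
19&2,3,4,7&-9,\ 3,\ 10,\ 5\\
20&3,9&-16,\ -16\\
21&2,4,8&-3,\ -15,\ 16\\
23&2,3,4,5,7&-6,\ -6,\ -5,\ 10,\ -8\\
25&2,3,4,7,9&5,\ -10,\ 5,\ 0,\ -5\\
27&2,4,5,8&-29,\ -7,\ 7,\ 11\\
29&2,3,4,5,8,9,12&-8,\ -20,\ 0,\ 0,\ -4,\ 16,\ 0
\end{array}
\]

We give mass $w_2\in[0,1]$ to the elements of order~$2$, mass
$w_3\in\{1,\frac14\}$ to those of order~$3$, and mass~$1$ to the other
non-zero elements. {\em Unless stated otherwise, $w_2=w_3=1$}, so that
$W=g-1$. For a character $\chi$ of order $d\ge2$, let $u$ and $v$ count
the elements of order $2$ and $3$ outside its kernel, except that we put
$v=0$ when $w_3=1$. The {\em charge} of $\chi$ is
\begin{equation}\label{charge}
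\sigma_d=g\kappa_d-\frac{(1-w_2)u}4-\frac{5v}{36}+b^+,\qquad
b=\frac{2gB}{d^3}+\frac{(1-w_2)u}{12}+\frac v{36}.
\end{equation}
For $d=9$ we replace $5v/36$ by $v/10$. We omit $b^+$ if $\chi$ is simple
or $d=2$. We also omit it if $d=4$, $m_\chi=2$ and $\chi^{-1}(\frac12)$
has mass at least $g/8$; this last condition holds in all our
applications with $m_\chi=2$. A trivial character has charge~$0$.

\begin{corol}\label{sum}
Let $n\le9$, and suppose that the characters of order $d\ge3$ have
multiplicity at most~$3$. Then $W$ is at most the sum of the $n$ charges.
Multiplicity $4$ may be allowed when $d\in\{3,5,6,8\}$ and $b\le0$.
\end{corol}

\begin{proof}
Apply Proposition~\ref{ineq} with $m=3$. For $w_2=w_3=1$ we have
$c_\chi=2gC/d^3$, $b_\chi=2gB/d^3$ and
$|(f_\chi,f_{\chi'})|\le2gR/d^3$. Share the contribution of each pair
equally between its two indices. An index lies in at most eight pairs,
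and in at most two with equal characters. This gives \eqref{charge}.

The $f_\chi$ vanish at elements of order~$2$. Such an element outside
$\ker\chi$ contributes $w_2/4$ to $c_\chi$ and $-w_2/12$ to $b_\chi$.

If $w_3=\frac14$, double all the $f_\chi$ at the elements of order~$3$.
This preserves the products $(f_\chi,f_{\chi'})$. For $3\mid d$, $d\ne9$,
we have $F(d/3)=d/6$. So the contribution to $(c_\chi,b_\chi)$ of an
element of order $3$ outside $\ker\chi$ changes from $(\frac16,0)$ to
$(\frac1{36},\frac1{36})$. For $d=9$ it changes from
$(0.158\ldots,0.017\ldots)$ to $(0.049\ldots,0.036\ldots)$.

For $d=4$, taking $m=2$ gives $b_\chi=g/32-\omega/4$, where $\omega$ is
the mass of $\chi^{-1}(\frac12)$. Finally, for $d\le6$ and $d=8$ we always
have $|q|\le\frac14$ or $|q|=\frac12$, so that $\pi_4(q)=\pi_3(q)$.
\end{proof}

For characters of order $8$ we need one refinement.

\begin{lemma}\label{eight}
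Suppose that exactly $k\le5$ characters of order $8$ have a given kernel,
each with multiplicity at most~$3$. Suppose that the set where they equal
$\frac12$ has mass $\omega\ge3g/32$. Then their charge in
Corollary~\ref{sum} may be replaced by $13g/128-(1-w_2)u/4$, provided that
for $k=5$ we add $10(g/128-\omega/20)^+$ to the total.
\end{lemma}

\begin{proof}
Use the profile $1,2,1$, for which $C=26$, and choose signs so that the
characters are $\chi$ or $5\chi$. At $\chi(x)=\frac18,\frac28,\frac38$
the values of $64\,\Ex X_iX_j$ are $1,4,-3$ in some order for equal
characters, and $-1,4,-1$ for distinct ones. So in both cases the $x$ with
$\chi(x)\ne\frac12$ contribute $g/128$ to $S_{ij}$. When
$\chi(x)=\frac12$, take the signs of the $X_i=\pm\frac12$ from a random
arrangement of $(+,+,-,-)$, or of $\pm(+,+,+,-,-)$ if $k=5$. These $x$
then contribute $-\omega/12$, respectively $-\omega/20$. If $S_{ij}$
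becomes negative, mix with independent signs.
\end{proof}

\section{Dimensions up to 8}\label{secsmall}

\begin{prop}\label{small}
No group listed in Theorem~\ref{main} occurs in a dimension smaller than
the stated one.
\end{prop}

\begin{proof}
We use (K) with the cases already proved. If $A$ is cyclic, $x$ denotes a
generator.

\case{Types $2^k$ and $3^k$}
On a group of type $p^k$, a character is non-zero on at most
$p^k-p^{k-1}$ words. So Lemma~\ref{watson}(3) gives
$n(p^k-p^{k-1})\ge2p(p^k-1)$. This yields $n\ge4,6,7,8$ for
$2,2^2,2^3,2^4$, and $n\ge6,8$ for $3,3^2$.

\case{Type $4$, $n=6$}
At least four coordinates of $x$ are $\pm\frac14$, so $\|x\|\ge2$ forces
$x=\frac14(1,1,1,1,2,2)$. Then $e_1,\dots,e_4$ are orthogonal, and the
vectors $\frac14(1,1,1,1,\pm2,\pm2)$ have mean norm~$\frac34$.

\case{Type $5$, $n=7$}
A multiplicity of $5$ or more would give a word with $\|x\|\le\frac95$.
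So Corollary~\ref{sum} applies, and the total charge is at most
$\frac72<4$.

\case{Type $6$, $n=7$}
At most one character has order $2$, and at most three have order~$3$. So
$\|x\|\ge2$ forces $x=\frac16(1,1,1,2,2,2,3)$. An exchange
(Lemma~\ref{watson}(2)) gives a frame of index~$5$, just excluded.

\case{Type $4\cdot2$, $n=7$; types $4^2$ and $4\cdot2^2$, $n=8$}
Since $2A\ne0$, at least four characters have order~$4$. Each has
multiplicity at most~$3$ and charge at most $5g/48$. The others have charge
at most $g/8$. The totals are at most $\frac{19}3<7$ and
$\frac{44}3<15$.

\case{Types $9$, $10$, $12$, $6\cdot2$, $n=8$}
No character has order~$2$. The multiplicities are at most $3$ for
$d\ge9$ by \eqref{mult}, at most $2$ for $d=4$, and at most $4$ for
$d=3,5,6$. Every charge is at most $g/9$, strictly so unless $d=3$. The
total is therefore less than $8g/9\le g-1$.

\case{Type $7$, $n=8$}
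The multiplicities are at most $4$ by \eqref{mult}. At most one equals~$4$,
for otherwise some word is $\frac17(1,1,1,1,2,2,2,2)$. For a character of
multiplicity $4$, use the profile $\frac34,\frac32,\frac12$ with $m=4$;
then $b_\chi=0$ and $c_\chi=\frac{11}{14}$. This profile is proportional to
row~$7$, which we use for the other characters, with $c_\chi=\frac23$. So
all products vanish, and \eqref{key} gives
$6\le\frac{22}7+\frac83$, which is false.

\case{Type $8$, $n=8$}
Take $w_2=0$, so that $W=8\cdot\frac34$. At most four characters have order
less than $8$, and at most one has order~$2$. For order $2$ we have
$c_\chi=1$. For order $4$ we have $c_\chi=\frac34$, with $b_\chi\le0$ if
$m_\chi\le2$ and $b_\chi=\frac1{12}$ if $m_\chi=3,4$. So these characters
contribute to \eqref{key} at most $\frac34$ each, plus $\frac12$ in all.
The characters of order $8$ have multiplicity at most $4$ by \eqref{mult},
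and charge less than $\frac34-\frac1{10}$. This is a contradiction if there
are five or more of them. If there are four, the corresponding $e_i$ are
orthogonal. With the profile $1,2,1$ they contribute only $\frac9{16}$
each, and the total is at most $\frac{23}4<6$.
\end{proof}

\section{Restricting a minimal counterexample}\label{secrestrict}

Until the end of Section~\ref{secnoncyclic}, let $n=9$ and let $A$ be an
unlisted group that occurs. We take $g$ minimal and, subject to this, $A$
non-cyclic if possible. All proper subgroups of $A$ are listed. By
\eqref{thirty}, $A$ is therefore one of
\begin{gather*}
11,\ 13,\ 14,\ 15,\ 16,\ 17,\ 18,\ 19,\ 20,\ 21,\ 23,\ 24,\ 25,\ 27,\ 29,\\
8\cdot2,\quad6\cdot3,\quad10\cdot2,\quad12\cdot2,\quad6\cdot2^2,\quad
5^2,\quad9\cdot3,\quad3^3.
\end{gather*}
By (K) and Proposition~\ref{small}, the number of characters vanishing on a
subgroup $H$ is bounded as follows. We use this without further mention.
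\[
\begin{array}{c|c|c|c|c|c}
H&2&3,\ 2^2&4,\ 2^3&5,\ 6,\ 4\cdot2,\ 3^2&7,\ 8,\ 9,\ 10,\ 12,\ 6\cdot2\\
\hline
\text{at most}&5&3&2&1&0
\end{array}
\]

\begin{lemma}\label{triality}
If $A$ is cyclic of order $16$, $20$ or $24$, its word of order $2$ has
weight at least~$5$.
\end{lemma}

\begin{proof}
Suppose that $z=\frac12(e_1+\dots+e_4)\in\Lb$. We obtain two more frames by
replacing $e_1,\dots,e_4$ by the vectors
$\frac12(e_1\pm e_2\pm e_3\pm e_4)$ with an even, or with an odd, number of
minus signs. The three frames span sublattices of index $2$ in
$\Lb'+\Z z$, and their union is $\Lb'+\Z z$. If $x$ represents a generator
of $A$, one of them contains $\frac g2x$. Its quotient has type
$\frac g2\cdot2$, contrary to the choice of~$A$.
\end{proof}

\begin{lemma}\label{three}
If $g\ne11$, every non-trivial character has multiplicity at most~$3$.
\end{lemma}

\begin{proof}
Let $\chi_1=\dots=\chi_4$ have order $d\ge2$, and choose $x$ with
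$\chi_1(x)=1/d$. The kernel of $\chi_1$ has order at most~$2$.

Suppose that it is $\{0,z\}$ with $z\ne0$, so that $g=2d\ge14$. If $z$ had
weight~$5$, then $\|x\|+\|x+z\|=\frac52+\frac8d<4$. So $z$ has weight~$4$,
and
\[
4\le\|x\|+\|x+z\|=2+8/d+2\|t\|,
\]
where $t\in\frac1d\Z$ is the remaining coordinate of~$x$. This forces $d=7$
or $8$ and $\|x\|=\|x+z\|=2$. If $d=8$, an exchange gives index~$14$. If
$d=7$, take $x$ of order~$14$. On the support of $z$, the $\|\chi_i(x)\|$
are four odd multiples of $\frac1{14}$ with sum~$1$. One of them is
$\frac1{14}$ or $\frac3{14}$, and an exchange gives index $13$ or~$11$.
Each outcome contradicts the minimality of~$g$.

So $d=g\ge13$. Write $x=\frac1d(1,1,1,1,a_5,\dots,a_9)$ with
$0\le a_j\le d/2$. By \eqref{double},
\begin{equation}\label{four}
6\le2\|x\|+\|2x\|\le5+16/d ,
\end{equation}
so $d\le16$. We have $\|x\|\ge2+1/d$, since otherwise an exchange lowers
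the index to $13$ or~$11$. Hence $d\le14$. If $d=13$, then likewise
$\|2x\|\ge2+1/d$. In both cases the right-hand inequality in \eqref{four}
is an equality, $\sum a_j=2d-3$, and all $a_j\ge4$. Also $a_j\le6$, since no
character vanishes on a subgroup of order~$7$. The number $\nu$ of $a_j$
equal to $4$ is then at most $3$ for $d=13$ and at most $2$ for $d=14$.
Therefore
\[
d\,\|3x\|=12+\sum|3a_j-d|=d+3+2(d-12)\nu<2d,
\]
contrary to Lemma~\ref{watson}(1).
\end{proof}

Thus for $g\ne11$ it suffices to show that the total charge is less
than~$W$.

\section{Excluding cyclic quotients}\label{seccyclic}

\subsection{Orders other than 11 and 15}
In each case below, the term $b^+$ of \eqref{charge} vanishes or is
omitted. Orders $d\ge2$ that are not mentioned are excluded by their
kernels.

\case{Orders $13,17,19,23,25,29$}
Table~\ref{tab} gives $9\kappa_d<1-1/g$ for all divisors $d>1$ of~$g$.

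\case{Order $14$}
Take $w_2=0$, so that $W=12$. Then $\sigma_7=\frac43$ and
$\sigma_{14}<1.33$, and some character has order~$14$.

\case{Order $16$}
Take $w_2=0$, so that $W=14$. By Lemma~\ref{triality}, at least five
characters have order~$16$. We have $\sigma_{16}<1.49$ and
$\sigma_4=\frac32$. Lemma~\ref{eight}, with $\omega=2$, gives
$\sigma_8=\frac{13}8$. The total is less than
$5\cdot1.49+4\cdot\frac{13}8=13.95$.

\case{Order $18$}
Take $w_3=\frac14$, so that $W=9\cdot\frac{31}{18}$. At most one character
has order~$3$, and $\sigma_3=\frac{31}{18}$. The charges $\sigma_6<1.64$,
$\sigma_9<1.62$ and $\sigma_{18}<1.72$ are smaller.

\case{Order $20$}
Take $w_2=0$, so that $W=18$. Let $l\ge5$ characters have order $20$
or~$4$. A character of order $20$ interacts with at most $l-1$ others, so we
may replace $4R$ by $\frac{l-1}2R$ in $\kappa_{20}$. Then
$\sigma_4<\sigma_{20}=1.865+0.01\,l$ and $\sigma_5<\sigma_{10}=2.1$. The
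total is at most $18.9-0.235\,l+0.01\,l^2\le17.975$.

\case{Order $21$}
Take $w_3=\frac14$, so that $W=18.5$. Then $\sigma_7=2$ and
$\sigma_{21}<2.01$.

\case{Order $24$}
Take $w_2=w_3=\frac14$, so that $36W=747$. Lemma~\ref{eight} applies with
$k\le3$ and $\omega=\frac94$. For $d=24,8,12,6,4$ we get
$36\sigma_d=79,81,85,82,81$. At least five characters have order $24$
or~$8$, and $5\cdot81+4\cdot85=745$.

\case{Order $27$}
Take $w_3=\frac14$, so that $W=24.5$. Then $\sigma_{27}<2.71$ and
$\sigma_9<2.73$. At most three characters have order~$9$, so the total is
less than $24.45$.

\subsection{Order 15}
We apply Proposition~\ref{ineq} directly, with $A=\Z/15\Z$ and $m=3$.
Define an even function $w$, and odd functions $f_d$ for the characters
$x\mapsto x/d$, by
\[
\begin{array}{c|ccccccc}
x&1&2&3&4&5&6&7\\\hline
w&1&1&3/2&1&3/8&3/2&1\\
15f_{15}&1&2&3&4&5&3/2&1/8\\
15f_5&3&3&-1&-3&0&3&3\\
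15f_3&3&-3&0&3&-5&0&3
\end{array}
\]
For the character $hx/d$, with $h$ a unit, use $f_d(hx)$. Measure all sums
in units of $2/225$, so that $W=1659.375$. For $d=15,5,3$ we find
$c_\chi=174,\ 198,\ 149.375$. For $d=15,5$ we find $b_\chi=-2.25,\ -4.5$,
and a character of order $3$ is simple. The product for a character of
order $15$ and one of order $5$ is $\pm\frac38$. All other products for
distinct characters vanish. At most three characters have order~$5$, so the
right-hand side of \eqref{key} is at most
\[
6\cdot174+3\cdot198+18\cdot\tfrac38=1644.75<W .
\]

\subsection{Order 11, multiplicities at most 3}
Choose signs so that the non-zero coordinates of a generator $x$ are
congruent to $4^k/11$, with $k\in\Z/5\Z$. Let $M_k$ of the $e_i$ have
coordinate $4^k/11$. Complete them with zero vectors to a triple $I_k$, and
let $u_k$ be the sum of~$I_k$. The vectors
\[
y_k=\tfrac1{11}(u_{k-2}+4u_{k-1}+5u_k-2u_{k+1}+3u_{k+2})
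\]
represent $4^{2-k}x$, and they satisfy
\begin{equation}\label{uy}
u_k=y_k+y_{k+1}-y_{k-1}.
\end{equation}
Choose uniformly $k$, two different entries $e,e'$ of $I_k$, an entry $e''$
of $I_{k-1}$, and one of the vectors
\begin{equation}\label{pattern}
y_k-e,\qquad y_k-e-e'',\qquad y_k-e-e'-e''.
\end{equation}
Consider its fifteen coefficients on the entries of the triples. Multiplied
by $9\cdot5\cdot121$, their second moments are
\[
\begin{array}{ll}
495+44+66=605&\text{for an entry with itself,}\\
495-440-176+121=0&\text{for two entries of one triple,}\\
99-88-132+121=0&\text{for entries of $I_j$ and $I_{j+1}$,}\\
198-176-22=0&\text{for entries of $I_j$ and $I_{j+2}$.}
\end{array}
\]
So the mean norm is $\frac19\sum M_k$. Hence $\sum M_k=9$, and all the
vectors \eqref{pattern} have norm~$1$. With $\delta_k=N(y_k)-1$, this says
that
\[
2y_k\cdot e=N(e)+\delta_k,\quad 2(y_k-e)\cdot e''=N(e''),\quad
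2(e+e'')\cdot e'=\delta_k .
\]
By the last two equations, $\beta_k=e\cdot e''$ depends only on~$k$. If
$M_k<3$, a zero entry of $I_k$ shows that
$\delta_k=\beta_k=\beta_{k+1}=0$. Also $N(y_k-e-e')=1-2\beta_k$, so
$\beta_k\le0$. For $e\in I_k$ we now know
\begin{gather*}
2y_{k+1}\cdot e=N(e)+2\beta_{k+1},\qquad
u_k\cdot e=N(e)+\delta_k-2\beta_k,\\
u_{k-1}\cdot e=3\beta_k,\qquad u_{k+1}\cdot e=3\beta_{k+1},
\end{gather*}
and \eqref{uy} gives
\begin{gather*}
2y_{k-1}\cdot e=2\beta_{k+1}+4\beta_k-\delta_k,\qquad
2y_{k+2}\cdot e=\delta_k+4\beta_{k+1},\\
2y_{k-2}\cdot e=N(e)+2\beta_{k+1}-2\beta_k .
\end{gather*}

Three consecutive $M_j$ cannot all equal $3$, since some $|y_k|$ would be
$\frac{18}{11}$. So if $\beta_k<0$, then $M_{k-1}=M_k=3$ and
$\delta_{k-2}=\beta_{k+1}=0$. The last formula then gives
$2y_{k-2}\cdot e>1=N(y_{k-2})$, contrary to Lemma~\ref{watson}(1). Thus all
$\beta_k$ vanish.

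Now \eqref{uy} gives $2u_{k+2}\cdot e=\delta_k$ and
$2u_{k-2}\cdot e=N(e)-2\delta_k$. Computing $2u_k\cdot u_{k-2}$ in two ways,
we obtain
\[
M_k=6\delta_k+3\delta_{k-2}.
\]
So some $\delta_j\ne0$, and we may choose $j$ with $M_j=3>M_{j-2}$. Then
$\delta_j=\frac12$. Whenever $3\delta_{k-2}$ is not an integer, we have
$\delta_k\ne0$ and hence $M_k=3$. This gives in turn
$\delta_{j+2}=\frac14$, $\delta_{j+4}=\frac38$ and
$\delta_{j+6}=\frac5{16}$. Four of the $M_k$ equal~$3$, a contradiction.

\subsection{Order 11, a multiplicity at least 4}
Write $x=\frac1{11}(1,1,1,1,a_5,\dots,a_9)$ with
$0\le a_5\le\dots\le a_9\le5$. By \eqref{double},
$\sum(11-4a_j)^+\le5$. So $a_5\ge2$ and $a_6\ge3$.

Suppose that $a_5=2$. Put $v=e_6+\dots+e_9$, $y=2x-v$ and $z=x+5y$. Then
$|z|=32-11|x|\le10$. By Lemma~\ref{watson}(1),
\[
0\le2N(x)-x\cdot v=x\cdot y=y\cdot z-5N(y)\le0 .
\]
Hence $x\cdot y=0$, $|z|=10$ and $|x|=2$. For $z_i\ne0$, the equality case
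shows that the projection of $e_i$ onto $\{x,y\}^\perp$ is
$e_i'=e_i-\frac12(x+\sgn(z_i)y)$, of norm at most~$\frac12$. The vectors
$e_i'\pm e_j'$ $(i\ne j)$ are non-zero and lie in~$\Lb$. So the $e_i'$ are
pairwise orthogonal, of norm~$\frac12$. This contradicts $\sum z_ie_i'=0$.

Thus all $a_j$ lie in $\{3,4,5\}$; let $m_a$ of them equal~$a$. The
inequalities $\|x\|,\|2x\|,\|3x\|\ge2$ give $0\le m_3-m_5\le2$ and
$m_3+3m_5\ge5$. Hence
\[
(m_3,m_4,m_5)=(2,2,1),\ (2,1,2),\ (3,1,1)\ \text{or}\ (3,0,2).
\]
In the first case $3x$ is, up to signs, $\frac1{11}(3,3,3,3,2,2,1,1,4)$. An
exchange with $s=\frac8{11}$ gives a word of order $3$ and weight~$5$, which
is impossible.

In the other cases, give mass $1$ to $x,2x,3x,4x$ and mass $0$ to the rest.
For the character with $\chi(x)=a/11$, use the following values at these
four words.
\[
\begin{array}{c|c|c|c|c|c}
a&11\,t&11f_\chi&m&121\,c_\chi&121\,b_\chi\\\hline
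1&1,2,3,4&1,2,\frac32,\frac54&4&45.75&-1\\[2pt]
3&3,-5,-2,1&3,-1,-\frac32,1&2\text{ or }3&46.5&-3\text{ or }\frac23\\[2pt]
4&4,-3,1,5&0,0,0,0&&92&\\[2pt]
5&5,-1,4,-2&\frac32,-1,2,-2&2&55.5&-5
\end{array}
\]
The only non-zero product for distinct characters is that of rows $3$
and~$5$, equal to $\frac1{242}$. Multiplied by $121$, the right-hand side of
\eqref{key} is $481$, $473.5$ and $438.5$ in the three cases. The left-hand
side is~$484$.

\section{Excluding non-cyclic quotients}\label{secnoncyclic}

Let $T=\{x\in A\mid2x=0\}$.

\case{Types $10\cdot2$, $5^2$, $9\cdot3$, $3^3$}
No character has order~$2$. Those of order $3$ are simple, and we use
row~$3'$ for them. Every charge is at most $0.105\,g$, and
$0.945\,g<g-1$.

\case{Type $6\cdot3$}
Take $w_2=0$, so that $W=16$. Then $\sigma_6=\frac53$, with $b=0$.
Characters of order $3$ are simple, and row $3'$ gives $\sigma_3=\frac43$.
At most one character has order~$2$, with $\sigma_2=2$. The total is at most
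$\frac{46}3$.

\case{Type $12\cdot2$}
Take $w_2=w_3=\frac14$, so that $36W=693$. At most three characters vanish
on~$T$; for these, $36\sigma_6=82$ and $36\sigma_3=86$. For the others,
$36\sigma_{12}=71.5$, $36\sigma_4=67.5$ and $36\sigma_6=71$, the last value
including $36b=2.5$. We conclude because $3\cdot86+6\cdot71.5=687$.

\case{Type $6\cdot2^2$}
Take $w_2=w_3=\frac14$, so that $36W=585$. The non-trivial characters have
order $6$ or~$3$, and at most two have order~$3$. We have $36\sigma_6=55$
and $36\sigma_3=86$ for simple characters, and $62$ and $88$ otherwise. With
at most one character of order~$3$, the sum is at most
$8\cdot62+86=582$. If there are two, the characters of order $6$ are simple,
since their kernels have type $2^2$ and lie in~$T$. The sum is then at most
$7\cdot55+2\cdot88=561$.

\case{Type $8\cdot2$}
Take $w_2=\frac34$, so that $W=14.25$, and apply Lemma~\ref{eight} with
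$\omega=\frac32$. Each character contributes at most $\frac32$, except that
each of the following adds $\frac12$ to the total:
\begin{itemize}
\item a character of order~$2$, whose kernel is then of type $4\cdot2$ and
contains~$T$;
\item a character of order $4$ and multiplicity~$3$, whose kernel is
then~$T$;
\item five characters of order $8$ with a common kernel, which lies in~$T$.
\end{itemize}
Two of these together would require four characters vanishing on~$T$, or
six vanishing on a word of order~$2$, or ten characters in all. So the total
is at most~$14$.

\smallskip
This excludes every unlisted group.

\section{Constructions and universal lattices}\label{secuniv}

\subsection{Root lattices and the laminated lattice}
Let $\vp_1,\vp_2,\dots$ be orthonormal, and let $\D_n$ be the lattice of
vectors of $\Z^n$ with even sum. With $h=\frac12(\vp_1+\dots+\vp_8)$ we
have, scaled to minimum~$2$,
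\[
\E_8=\D_8+\Z h,\qquad \Lb_9=\D_9+\Z h=\E_8+\Z(\vp_8+\vp_9).
\]
We use the root subsystems of Borel and de Siebenthal \cite{BS}, as in
\cite[Section~6]{M1}, and the numbering of \cite{B}.

Split the coordinates into $k$ blocks of size at least~$2$. The sum of the
lattices of type $\D$ on the blocks has a basis of roots. Its quotient in
$\D_n$ has type $2^{k-1}$. This gives $1$ and $2$ for $\D_4$, and $2^2$ for
$\D_6$. Its quotient in $\E_8$ or $\Lb_9$ has type $2^k$ if it contains $2h$,
and type $4\cdot2^{k-2}$ otherwise. The block sizes $(4,4)$, $(4,2,2)$,
$(2,2,2,2)$, $(3,3,2)$ give $2^2,2^3,2^4,4\cdot2$ for $\E_8$. The sizes
$(3,2,2,2)$ give $4\cdot2^2$ for $\Lb_9$.

The lattice $\E_n$ is generated by the roots $\alpha_0,\dots,\alpha_n$ of
its extended diagram, with one relation $\sum c_i\alpha_i=0$. Omitting
$\alpha_i$ leaves a frame with cyclic quotient of order~$c_i$. This gives
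the cyclic groups of orders up to $3$, $4$, $6$ for $\E_6$, $\E_7$, $\E_8$.
The subsystems $\D_4\perp\A_1^3$ and $\A_1^7$ of $\E_7$, and $\A_2^4$ of
$\E_8$, have indices $4$, $8$, $9$ and elementary discriminant groups. They
give $2^2$, $2^3$ and~$3^2$. Hence $\D_4$, $\E_7$ and $\E_8$ are universal.

Adding $\vp_8+\vp_9$ to a frame of $\E_8$ gives a frame of $\Lb_9$ with the
same quotient. Next take $\vp_9\pm\vp_8$ together with seven roots of
$\E_8$. The quotient is that of $\E_8$ by these roots and $v=2\vp_8$. The
Weyl group is transitive on the vectors of norm~$4$, so $v$ may be any such
vector $\sum_{i=1}^8v_i\alpha_i$. Put $v_0=0$, and take the seven roots
$\alpha_k$ with $k\ne i,j$. The quotient is then
$\Z^2/\langle(c_i,c_j),(v_i,v_j)\rangle$, where
$(c_0,\dots,c_8)=(1,2,3,4,6,5,4,3,2)$.
\[
\begin{array}{c|c|c}
(v_1,\dots,v_8)&(i,j)&\text{quotient}\\\hline
(4,5,7,10,8,6,4,2)&(0,3),\ (0,5),\ (0,4)&7,\ 8,\ 10\\
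(3,5,6,9,8,6,4,2)&(0,4)&9\\
(1,2,2,3,1,0,0,0)&(4,6)&12\\
(0,0,0,0,1,2,1,0)&(4,6)&6\cdot2
\end{array}
\]
Thus $\Lb_9$ realizes every listed group other than~$4^2$.

\subsection{The quotient $4^2$}
Let $L$ be the lattice of integral $3\times3$ matrices with even row and
column sums. By Lemma~\ref{unique} below, it is the lattice $L_{81}$ of
\cite{KMS}. It is even, has index $2^5$ in $\Z^9$, and has minimum~$4$. Its
minimal vectors are the $\pm2E_{ij}$ and the {\em rectangles}, which have
entries $\pm1$ where two rows meet two columns and $0$ elsewhere.

Put $p_j^\pm=E_{1j}\pm E_{2j}$, with $j$ modulo~$3$. The vectors
$p_j^+\pm p_{j+1}^-$ and $2E_{3j}$ form an orthogonal frame, of index
$2^9/2^5=16$. The three rectangles $E_{1j}+E_{1k}+E_{3j}+E_{3k}$ give words
of order $4$ with distinct doubles. So the quotient has type~$4^2$.

\begin{lemma}\label{unique}
Up to similarity, $\D_6$ is the only lattice of dimension $6$ realizing
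$2^2$, and $L$ is the only lattice of dimension $9$ realizing~$4^2$.
\end{lemma}

\begin{proof}
Assume first that the $e_i$ are minimal. It suffices to show that the code
is unique and the frame is orthogonal. For $2^2$, all three non-zero words
have weight~$4$. This determines the code, and any two indices lie in the
support of one word. So Lemma~\ref{watson}(3) applies.

For $4^2$, each of the three homomorphisms of order $2$ appears at most once
among the $\chi_i$, and those of order $4$ have multiplicity at most~$2$. As
$\sigma_2=2$ and $\sigma_4=\frac32$, Corollary~\ref{sum} gives
$15\le3\cdot2+6\cdot\frac32$. So equality holds: three characters have order
$2$ and six have order~$4$. Since $2\chi$ vanishes on $\ker\chi$, the latter
are simple. Thus each non-zero homomorphism $A\to\R/\Z$ appears once up to
sign.

Equality also shows that all our random lifts are minimal. In them, the
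coordinates $\pm\frac12$ have arbitrary signs. So if $\chi_i(x)=\frac12$,
then $e_i$ is orthogonal to $\sum_jf_{\chi_j}(x)e_j$, and to every other
$e_j$ with $\chi_j(x)=\frac12$. Two of the characters take the value
$\frac12$ simultaneously unless one is twice the other. It remains to treat
$\chi_i=2\chi_j=2\chi_k$ with $j\ne k$. Here
$(e_i\cdot e_j)f_{\chi_j}+(e_i\cdot e_k)f_{\chi_k}$ vanishes on
$\chi_i^{-1}(\frac12)$. Both functions are supported on this set, and they
are orthogonal. So both coefficients vanish.

In both cases the supports of the minimal vectors connect all the indices.
By the second part of Lemma~\ref{deform}, a lattice with unequal successive
minima cannot realize these quotients.
\end{proof}

\subsection{Dimensions 6 and 9}
The rank of a system of equations $\xi_i=\pm\xi_j$ is the same over all
fields of characteristic other than~$2$. So the index of every frame of
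$\D_6$ is a power of~$2$, and by Lemma~\ref{unique} no lattice of dimension
$6$ is universal. The next lemma shows in the same way that no lattice of
dimension $9$ realizes both $3^2$ and $4^2$. In particular $\Lb_9$ does not
realize $4^2$, and this completes the proof of Theorem~\ref{main}.

\begin{lemma}
The lattice $L$ does not realize $3^2$.
\end{lemma}

\begin{proof}
Suppose that it does. The eight non-zero words have total weight at most
$54$, so one has weight~$6$. Let $x=\frac13(e_1+\dots+e_6)$ represent it.
Then $2x\cdot e_i=N(x)$ for $i\le6$. The vectors $e_i'=e_i-x/2$ have sum $0$
and a common norm $\nu=4-N(x)/4$. From $N(e_i'+e_j')\ge4$ we get
$e_i'\cdot e_j'\ge2-\nu$. Hence $0\ge\nu+5(2-\nu)$, that is, $N(x)\le6$.

If $N(x)=6$, then $e_i\cdot e_j=1$ for all $i<j\le6$. But minimal vectors
with an odd product are rectangles on different pairs of rows, and there are
only three such pairs. So $x$ is minimal.

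We claim that, up to an automorphism of~$L$, none of $e_1,\dots,e_6$
involves the entry $(3,3)$, exactly two meet row~$3$, exactly two meet
column~$3$, and $x$ meets neither.

If $x=2E_{11}$, the $e_i$ are rectangles through $(1,1)$. Each of the four
possible supports is used an even number of times, as the entry opposite to
$(1,1)$ shows. None is used four times, because $x$ is not in the span of
four of the~$e_i$. So three supports are used twice, and we may take the
missing one to contain $(3,3)$.

If $x=E_{11}+E_{12}+E_{21}+E_{22}$, then $x\cdot e_i=2$ excludes the entry
$(3,3)$. So each $e_i$ meets row~$3$, or column~$3$, or neither. The first
two classes have even size. They are non-empty, since two rows or two columns
carry a copy of $\D_6$, where no frame has index divisible by~$3$. The $e_i'$
of the first class are orthogonal to those of the second. No proper subfamily
of the $e_i'$ has sum~$0$, so the third class is non-empty too. The claim
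follows.

The two vectors meeting row $3$ have opposite entries there, and likewise for
column~$3$. After changing signs of entries, the span of $e_1,\dots,e_6$ is
therefore the kernel of
\[
\phi(M)=(M_{31}-M_{32},\ M_{13}-M_{23},\ M_{33}).
\]
By (K), the words supported on the first six indices form a group of
order~$3$. So $\phi(e_7),\phi(e_8),\phi(e_9)$ span a sublattice of index $3$
in $\phi(L)$. The three coordinates of $\phi(M)$ have the same parity, so
$\phi(L)$ has covolume at least~$4$. But $\phi$ maps minimal vectors to
vectors of length at most~$2$. By Hadamard's inequality, the index is at most
$8/4=2$, a contradiction.
\end{proof}

\end{document}
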